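\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exm}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Del}[1]{\Delta_{#1}^{\eps,\rho}}
\newcommand{\deti}{\det\nolimits_{\eps,\rho}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Twisted Alexander Polynomials of Line Arrangements\\ over Arbitrary Fields}
\author{Claude}
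\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a divisibility theorem with exponents of optimal order for the first twisted Alexander polynomial of an arrangement of $m$ complex lines. It holds for every representation over every field. Only points of multiplicity at most six occur in it, each with exponent $O(m^{-2})$, and each line occurs with exponent $1+o(1)$ when the largest pencil has $o(m)$ lines. The main tool is a Bogomolov--Gieseker inequality for filtered local systems over finite fields, which we prove using harmonic maps into buildings. As an application, we bound the number of generators of the torsion in the first homology of Milnor fibers.
\end{abstract}

\section{Introduction}

Divisibility theorems bound the Alexander polynomial of a plane curve in terms of its singularities. Twisted versions were obtained by Cogolludo and Florens \cite{CF} and by Maxim and Wong \cite{MW}. For the complement $M$ of an essential arrangement of $m$ lines in $\C^2$, Elduque \cite[Section 4.1]{El} proved that, over any field,
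\begin{equation}\label{old}
\Del1(M)\quad\text{divides}\quad \Del0(M)\prod_{i=1}^m\deti(a_i)^{s_i-1}\prod_{P}\deti(\beta_P)^{d_P-2}.
\end{equation}
The notation is recalled below. She also showed that it is enough to keep one line and the points on it, provided that no other line is parallel to it. Compare \cite[Theorem 13]{CDO} in the untwisted case. When there are no parallel lines, averaging over the lines lowers the exponent of a point of bounded multiplicity to $O(m^{-1})$.

Xie, Yu and Zheng \cite{XYZ} recently combined the Hodge index theorem with Hirzebruch's inequality. They showed that the monodromy eigenvalues on the first complex cohomology of the Milnor fiber of a line arrangement have order at most five, unless the arrangement is a pencil. Their criterion is a vanishing statement, for complex local systems of rank one with constant monodromy.

In this paper we bound both the roots and their multiplicities, in the full generality of \eqref{old}. We regard the space of $1$-cocycles as a filtered local system on $M$ and apply a Bogomolov--Gieseker inequality to it. For complex coefficients that inequality is due to Mochizuki \cite[Corollary 6.8]{Mo}, whose proof passes through flat connections. These are not available for coefficients of positive characteristic, so we give a different proof, based on the work of Gromov and Schoen \cite{GS}.

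\subsection{Setup}

Let $\cA=\{H_1,\dots,H_m\}$ be an arrangement of lines in $\C^2$ with complement $M$. The group $G=\pi_1(M)$ is generated by positive meridians $a_1,\dots,a_m$. Let $\cP$ be the set of points of $\C\mathbb P^2$ lying on the closures of at least two lines of $\cA$, and let $\cP^f=\cP\cap\C^2$. We write $d_P$ for the number of lines of $\cA$ through $P$, and put
\[
s_i=|H_i\cap\cP^f|,\qquad d=\max_{P\in\cP}d_P .
\]
\textbf{We always assume that $d<m$}, that is, $\cA$ is essential and not central.

Let $G_P$ be the fundamental group of the intersection of $M$ with a small ball around $P\in\cP$, mapped to $G$ along a fixed path. It is generated by meridians $\gamma_i$ of the lines $H_i$ through $P$, together with a central element $\beta_P$. If $P\in\cP^f$, then $\beta_P$ is the product of the $\gamma_i$ in a suitable order.

Let $\F$ be a field, $\rho:G\to\GL(\V)$ a finite dimensional representation over $\F$, and $\eps:G\to\Z$ a homomorphism. As in \cite{El}, $H_j^{\eps,\rho}(M)$ is the homology of $M$ with coefficients in $\F[t^{\pm1}]\otimes\V$, on which $\gamma$ acts on the right by $t^{\eps(\gamma)}\rho(\gamma)$. The order of its torsion submodule is $\Del j(M)$, and
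\[
\deti(\gamma)=\det\big(t^{\eps(\gamma)}\rho(\gamma)-\mathrm{Id}\big).
\]
In each statement we only assume that $\eps$ is non-zero on the loops whose determinants occur in it. This holds if $\eps$ is positive. We may take $\F$ to be algebraically closed. For real $x_j\ge0$, we say that $\Delta$ \emph{divides} $\prod q_j^{x_j}$ if $\ord_\lambda\Delta\le\sum x_j\ord_\lambda q_j$ for all $\lambda\in\F^*$.

\subsection{Alexander polynomials and cocycles}

All modules $U$ below are finite dimensional left modules. Note that
\[
\dim Z^1(G,U)-\dim U=\dim H^1(G,U)-\dim H^0(G,U).
\]

\begin{lem}\label{translate}
Let $U$ be the $\F$-dual of $\F[t^{\pm1}]/(t-\lambda)^N\otimes\V$. Then $\dim U^\gamma\le\ord_\lambda\deti(\gamma)$ for all $\gamma\in G$, and
\[
\dim U^G=\dim H_0^{\eps,\rho}(M)/(t-\lambda)^N,\qquad
\dim Z^1(G,U)-\dim U=\dim H_1^{\eps,\rho}(M)/(t-\lambda)^N .
\]
The same holds for any connected finite complex mapping to $M$ on which $\eps$ is non-trivial.
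\end{lem}

\begin{proof}
The space $U^\gamma$ is dual to the cokernel of $t^{\eps(\gamma)}\rho(\gamma)-\mathrm{Id}$ modulo $(t-\lambda)^N$. The two formulas follow from the Universal Coefficient Theorem. Indeed, $H_0^{\eps,\rho}$ is torsion, so the kernel and cokernel of $(t-\lambda)^N$ on it have the same dimension.
\end{proof}

\begin{rem}\label{finite}
Our statements about a module $U$ involve only the ranks of finitely many matrices, so it suffices to prove them over finite fields. To see this, define $U$ over a finitely generated subring of $\F$, invert finitely many non-zero minors, and reduce modulo a maximal ideal. By Burnside's theorem, absolute irreducibility is also such a rank condition.
\end{rem}

\subsection{Overview of the main results}

Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $\cA$, $\F$, $\rho$ and $\eps$ as above, the module $H_1^{\eps,\rho}(M)$ is torsion and $\Del1(M)$ divides
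\[
\prod_{i=1}^m\deti(a_i)^{x}\prod_{\substack{P\in\cP^f\\ 3\le d_P\le 6}}\deti(\beta_P)^{y},
\qquad x=1+C\Big(m^{-1/3}+\frac d{m-d}\Big),\quad y=\frac C{m^2}.
\]
\end{theorem}

In Section \ref{sharp} we give examples that force $x\ge1-1/m$, $x\ge(d-1)/(m-d)$ and $y\ge9/m^2$. Thus both exponents are optimal up to a constant factor, and $x$ is asymptotically optimal when $d=o(m)$.

The constant $C$ is large. The next result improves \eqref{old} without introducing any constant.

\begin{theorem}\label{omit}
The module $H_1^{\eps,\rho}(M)$ is torsion, and $\Del1(M)$ divides
\[
\Del0(M)\prod_{i=1}^m\deti(a_i)^{s_i-1}\prod_{\substack{P\in\cP^f\\ 3\le d_P\le5}}\deti(\beta_P)^{d_P-2}.
\]
\end{theorem}

For irreducible modules we obtain an inequality in which equality can occur. By \emph{weights} we mean real numbers $w_1,\dots,w_m\ge0$ with $w=\sum w_i>0$. We write $w_P$ for the sum of the weights of the lines through $P$.

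\begin{theorem}\label{quad}
Let $U$ be an absolutely irreducible $G$-module of dimension $r$ over any field. Choose weights such that $U^{a_i}=0$ whenever $w_i>0$. Let $h=\dim H^1(G,U)$, and let $h_P$ be the rank of $H^1(G,U)\to H^1(G_P,U)$. Then
\[
w^2\,\frac h{r+h}\ \le\ \sum_{P\in\cP}w_P^2\,\frac{h_P}{r+h_P}.
\]
\end{theorem}

This is a quantitative counterpart of the criterion in \cite{XYZ}.

Section \ref{shodge} proves the Bogomolov--Gieseker inequality over finite fields, and Section \ref{scount} collects some incidence bounds. The three theorems are proved in Section \ref{sroots}, and applications are given in Section \ref{sapp}.

Points of multiplicity four cannot be discarded from Theorems \ref{main} and \ref{omit}. We do not know whether points of multiplicity five are needed, nor whether those of multiplicity six are needed in Theorem \ref{main}. Discarding the former would exclude monodromy eigenvalues of order five, as conjectured in \cite{PS}.

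\section{A Hodge index theorem for filtrations}\label{shodge}

In this section $\K$ is a finite field, and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.

\subsection{The cone of filtrations}

Let $E$ be a $\K$-vector space of dimension $n$, and let $\cC$ be the set of its decreasing $\R$-filtrations. A basis $(e_a)$ and a vector of weights $(\alpha_a)\in\R^n$ define the filtration $E^{\ge s}=\operatorname{span}\{e_a:\alpha_a\ge s\}$. Each basis thus gives a copy of $\R^n$ in $\cC$, called an apartment.

Any two filtrations $\Phi,\Psi$ lie in a common apartment. Their scalar product $\ip\Phi\Psi$, their distance and their non-negative linear combinations are computed there, and do not depend on the apartment. The resulting metric space is CAT(0). It is the tangent cone at a vertex of the extended Bruhat--Tits building of $\GL_n(\K((T)))$; see \cite{Co}. After rescaling, a ball around its origin is therefore isometric to a ball in that locally finite building.

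The filtrations whose steps belong to a given complete flag form a \emph{chamber}, and there are finitely many chambers. The map $\alpha:\cC\to\R^n$ that lists the weights in decreasing order is isometric on each chamber. A filtration $\Phi$ and a chamber lie in a common apartment. Hence there is $\xi\in\R^n$, depending on both, such that
\begin{equation}\label{linear}
|\xi|^2=\ip\Phi\Phi,\qquad \ip\Phi\Psi=\xi\cdot\alpha(\Psi)\quad\text{for all $\Psi$ in the chamber.}
\end{equation}
For a subspace $E'$, let $\deg_\Phi E'$ be the sum of the weights of the filtration induced by $\Phi$ on $E'$. It equals $\ip\Phi{1_{E'}}$, where $1_{E'}$ has weight $1$ on $E'$ and weight $0$ on $E/E'$.

We use the following facts from \cite[Theorems 2.2 and 2.4.6]{KS} and \cite[Theorem 6.4]{GS}. Let $Y$ be a compact Riemannian $4$-manifold with smooth boundary, and let $u_0:Y\to\cC$ be Lipschitz.
\begin{itemize}
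\item There is a map $u$ of least energy with the same boundary values as $u_0$. It is locally Lipschitz in the interior.
\item In the interior, outside a closed set $S$ of Hausdorff dimension at most $2$, the map $u$ locally takes values in a flat, where it is given by harmonic functions $u_a$.
\item On any compact subdomain of the interior there are Lipschitz functions $0\le\chi_j\le1$ that vanish near $S$, tend to $1$ off $S$, and satisfy $\int|\nabla^2u|\,|d\chi_j|\to0$.
\end{itemize}

Suppose that $Y$ is a domain in a complex surface. We put
\[
T_u=\sum_a d(\alpha_a\circ u)\wedge d^c(\alpha_a\circ u),\qquad \cE_\omega(u)=\int_YT_u\wedge\omega .
\]
For a K\"ahler form $\omega$, this is the energy of $u$ up to a universal factor. The form $T_u$ is determined by the pullback of the metric. Off $S$ it therefore agrees almost everywhere with the smooth form $\sum du_a\wedge d^cu_a$. The next lemma is the Bochner argument of Siu and Sampson \cite{Siu,Sa}, as adapted to buildings in \cite{GS}.

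\begin{lem}\label{bochner}
Let $u$ be a minimizer for a K\"ahler metric on $Y$. Then $\int T_u\wedge dd^c\psi\ge0$ for every smooth $\psi\ge0$ with compact support in the interior.
\end{lem}

\begin{proof}
Off $S$, the forms $dd^cu_a$ are primitive. Put $B^2=\sum|dd^cu_a|^2$. Then
\[
dd^cT_u=-\sum_a(dd^cu_a)^2=cB^2\,d\mathrm{vol}
\]
with $c>0$. On compact sets, $|dT_u|$ and $|d^cT_u|$ are $O(B)$, and $B=O(|\nabla^2u|)$. For a test function $\varphi$, Stokes' theorem gives
\[
c\int\chi_j\varphi B^2=\int\chi_j\,d^c\varphi\wedge dT_u+o(1).
\]
Taking $\varphi$ to be a square and using the Cauchy--Schwarz inequality, we see that $B$ is locally square integrable. Taking $\varphi=\psi$ then gives $\int_{Y\setminus S} d^c\psi\wedge dT_u\ge0$.

The set $S$ has zero $3$-dimensional measure. So there are cutoff functions that vanish near $S\cap\operatorname{supp}\psi$, tend to $1$ almost everywhere, and have differentials tending to $0$ in $L^1$. Since $T_u$ is locally bounded, Stokes' theorem with these cutoffs identifies the last integral with $\int dd^c\psi\wedge T_u$.
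\end{proof}

\subsection{The index inequality}

For $n=1$, the following is the usual Hodge index theorem for divisors.

\begin{theorem}\label{hodge}
Let $(X,\omega)$ be a compact K\"ahler surface, $D=\bigcup D_i$ a simple normal crossing divisor, and $\Phi_i\in\cC$. Suppose that $\sum_i(\omega\cdot D_i)\deg_{\Phi_i}E'\le0$ for every subspace $E'\subset E$, with equality for $E'=E$. Then
\[
I:=\sum_{i,j}(D_i\cdot D_j)\ip{\Phi_i}{\Phi_j}\le0 .
\]
\end{theorem}

\begin{proof}
Put $g_{ij}=\ip{\Phi_i}{\Phi_j}$ and $c_i=(\omega\cdot D_i)/\omega^2$. Within a chamber, any $\Psi$ is a multiple of $1_E$ plus a non-negative combination of filtrations $1_{E'}$. By \eqref{linear} and the hypothesis,
\begin{equation}\label{ss}
\sum_ic_i\ip{\Phi_i}\Psi\le0\qquad\text{for all }\Psi\in\cC .
\end{equation}

\emph{A model map.} Give $\mathcal O(D_i)$ a Hermitian metric whose curvature form $\theta_i$ is harmonic, so that $\theta_i\wedge\omega=c_i\,\omega^2$. Let $t_i$ be minus the logarithm of the squared norm of its canonical section. Then $dd^ct_i=\theta_i$ off $D_i$. We scale the metrics so that no three of the sets $\{t_i\ge0\}$ meet. The functions $t_i$, $|dt_i|$ and, for $i\ne j$, $|dt_i|\,|dt_j|$ are integrable on $X$.

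Fix a smooth convex function $\kappa$ with $\kappa(s)=0$ for $s\le0$ and $\kappa(s)=s-1$ for $s\ge2$. Put
\[
\tau_i=\kappa(t_i),\qquad u_0=\sum_i\tau_i\Phi_i:X\setminus D\to\cC .
\]
Locally at most two terms are non-zero. So $u_0$ is well defined, and $T_{u_0}=\sum g_{ij}\,d\tau_i\wedge d^c\tau_j$. The function $\tau_i-t_i$ is smooth on $X$, so $dd^c\tau_i$ extends to a smooth form representing $[D_i]$. Hence $dd^cT_{u_0}=-\sum g_{ij}\,dd^c\tau_i\wedge dd^c\tau_j$ extends smoothly to $X$, and its integral is $-I$.

\emph{The model map almost minimizes $\cE_\omega$.} Let $Y\subset X\setminus D$ be a compact domain with smooth boundary. Let $u:Y\to\cC$ have finite energy, be locally Lipschitz in the interior, and have the boundary values of $u_0$. We claim that
\begin{equation}\label{calib}
\cE_\omega(u)\ge\cE_\omega(u_0)-O(1),
\end{equation}
where here and below $O(1)$ is independent of $Y$ and $u$.

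Write $[\varphi,\varphi']=\int_Yd\varphi\wedge d^c\varphi'\wedge\omega$, $\varphi_i=\ip{\Phi_i}u$ and $\varphi_i^0=\ip{\Phi_i}{u_0}$. By \eqref{linear} there are measurable maps $\xi_i:Y\to\R^n$ with $|\xi_i|^2=g_{ii}$ and $d\varphi_i=\xi_i\cdot d(\alpha\circ u)$ almost everywhere. Expanding $|d(\alpha\circ u)-\sum\xi_i\,dt_i|^2\ge0$ and integrating, we get
\[
\cE_\omega(u)\ge2\sum_i[\varphi_i,t_i]-\sum_ig_{ii}[t_i,t_i]-O(1).
\]
The function $\varphi_i-\varphi_i^0$ has zero trace. Integration by parts and \eqref{ss} give
\[
\sum_i[\varphi_i-\varphi_i^0,t_i]=-\int_Y\sum_ic_i(\varphi_i-\varphi_i^0)\,\omega^2\ge\int_Y\sum_ic_i\varphi^0_i\,\omega^2=O(1).
\]
Where $t_i>0$ we have $\varphi_i^0=\sum_jg_{ij}\tau_j$, and elsewhere $dt_i$ is bounded. Thus $|d\varphi^0_i-g_{ii}\,dt_i|=O(1+\sum_{j\ne i}|dt_j|)$, and $[\varphi_i^0,t_i]=g_{ii}[t_i,t_i]+O(1)$. Since $\cE_\omega(u_0)=\sum g_{ii}[t_i,t_i]+O(1)$, this proves \eqref{calib}.

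\emph{Changing the metric.} Let $t=\sum t_i$, and choose $\delta>0$ with $\delta\sum\theta_i\le\omega/2$. For large $L$, put
\[
\psi=\delta\,\kappa(L-t),\qquad\omega'=\omega+dd^c\psi .
\]
The form $\omega'$ is K\"ahler, because $\kappa''\ge0$ and $0\le\kappa'\le1$. Let $Y=\{t\le L'\}$ for a regular value $L'>L$, and let $u$ minimize $\cE_{\omega'}$ with the boundary values of $u_0$. By \eqref{calib} and Lemma \ref{bochner},
\[
\cE_\omega(u_0)-O(1)\le\cE_\omega(u)\le\cE_{\omega'}(u)\le\cE_{\omega'}(u_0)=\cE_\omega(u_0)+\int_X\psi\,dd^cT_{u_0}.
\]
The functions $\psi/L$ are uniformly bounded and tend to $\delta$ off $D$. Cancelling $\cE_\omega(u_0)$, dividing by $L$ and letting $L\to\infty$, we obtain $-\delta I\ge0$.
\end{proof}

\subsection{Filtered local systems}

Let $X$ be a smooth complex projective surface. Let $D=\bigcup D_i$ be a simple normal crossing divisor whose components meet pairwise in at most one point. Let $E$ be a local system of rank $n$ over $\K$ on $X\setminus D$. A \emph{filtered structure} consists, for each $i$, of an $\R$-filtration $\Phi_i$ by local subsystems of the restriction of $E$ to a neighborhood of $D_i$ with $D$ removed. If $D_i$ meets $D_j$, the number $\ip{\Phi_i}{\Phi_j}$ is computed in a stalk near their intersection. Otherwise we set it equal to $0$.

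Given a nef class $A$, we call $E$ \emph{$A$-stable} if the quotient $\sum_i(A\cdot D_i)\deg_{\Phi_i}E'/\operatorname{rank}E'$ is smaller for every proper non-zero local subsystem $E'$ than it is for $E$.

\begin{theorem}\label{BG}
If $E$ is $A$-stable, then
\[
\sum_{i,j}(D_i\cdot D_j)\ip{\Phi_i}{\Phi_j}\le\frac1n\Big(\sum_i(\deg_{\Phi_i}E)\,D_i\Big)^2 .
\]
\end{theorem}

\begin{proof}
Adding a constant to the weights of $\Phi_i$ changes neither stability nor the difference of the two sides. So we assume that $\deg_{\Phi_i}E=0$ for all $i$.

Let $Q$ be the monodromy group, which is finite. Let $\pi:X'\to X$ be a $Q$-equivariant resolution of the normalization of $X$ in the corresponding cover, such that $\pi^{-1}(D)=\bigcup D'_p$ has simple normal crossings. Write $\pi^*D_i=\sum_pm_{pi}D'_p$. The pullback of $E$ is constant, and we denote its fiber by $E$ as well. Near $D'_p$ it carries the filtrations $\Phi_i$ with $m_{pi}>0$, of which there are at most two. Put $\Phi'_p=\sum_im_{pi}\Phi_i\in\cC$.

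If $D'_p$ meets $D'_q$, at most two indices $i$ are involved in total. Hence $\ip{\Phi'_p}{\Phi'_q}=\sum m_{pi}m_{qj}\ip{\Phi_i}{\Phi_j}$, and
\[
\sum_{p,q}(D'_p\cdot D'_q)\ip{\Phi'_p}{\Phi'_q}=|Q|\sum_{i,j}(D_i\cdot D_j)\ip{\Phi_i}{\Phi_j}.
\]

Let $\omega$ be a $Q$-invariant K\"ahler form whose class is close to $\pi^*A$. Consider the function $\deg E'=\sum_p(\omega\cdot D'_p)\deg_{\Phi'_p}E'$ on the finite set of subspaces of $E$. It is $Q$-invariant and vanishes on $0$ and $E$. By stability, it is negative on all other $Q$-invariant subspaces. It also satisfies
\[
\deg(E'+E'')+\deg(E'\cap E'')\ge\deg E'+\deg E''.
\]
So the sum of all its maximizers is a $Q$-invariant maximizer, and its maximum is $0$. Theorem \ref{hodge} now applies.
\end{proof}

\section{Counting multiple points}\label{scount}

Since two lines meet exactly once in $\C\mathbb P^2$, we have $\sum_{\cP}d_P(d_P-1)=m(m-1)$. Langer's inequality \cite[Proposition 11.3.1]{La} states that
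\begin{equation}\label{langer}
\sum_{P\in\cP}d_P\ge\frac{m^2}3+m\qquad\text{if }d\le\frac{2m}3 .
\end{equation}
Let $\Omega_k\subset\cP$ consist of the points at infinity and the points with $d_P\ge k$.

\begin{lem}\label{count}
\begin{enumerate}
\item[(a)] If $d\le2m/3$, then $\sum_{\Omega_6}d_P^2<m^2$, $\sum_{\Omega_7}d_P^2<\frac{14}{15}m^2$, and $|\cP|\ge m^2/12$.
\item[(b)] Suppose that $d>2m/3$. Let $b=m-d$, and let $P_0$ be a point of multiplicity $d$. Give weight $1$ to the $b$ lines missing $P_0$ and to $2b$ of the lines through $P_0$, and weight $0$ to the others. Then $\sum_{\Omega_3}w_P^2\le\frac{17}{18}w^2$.
\item[(c)] The number $J$ of ordered pairs of distinct lines that meet at infinity, or at a point with $d_P>m^{1/3}$, is $O(m^{5/3}+dm)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $S=\sum_{\Omega_k}d_P^2$. The multiplicities of the points at infinity add up to at most $m$, so $\sum_{\Omega_k}d_P<S/k+m$. Using $d_P\le d_P(d_P-1)$ outside $\Omega_k$, we get
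\[
\sum_{\cP}d_P\le m^2-m-S+2\sum_{\Omega_k}d_P<m^2+m-(1-2/k)S .
\]
By \eqref{langer}, $(1-2/k)S<2m^2/3$, which gives the first two bounds. For the third, sum $1\ge d_P/2-d_P^2/16$ over $\cP$ and use \eqref{langer}.

(b) The point $P_0$ contributes $4b^2$. Any other point lies on at most one line through $P_0$, and on $j\ge1$ of the other lines. If $j\ge2$, it contributes at most $(j+1)^2\le\frac92j(j-1)$, for a total of at most $\frac92b(b-1)$. If $j=1$, it belongs to $\Omega_3$ only when it is at infinity, and such points contribute at most $4b$. The total is at most $\frac{17}2b^2$, while $w=3b$.

(c) The points at infinity account for at most $dm$ pairs. By the complex Szemer\'edi--Trotter theorem \cite{To,Za}, the number of points with $d_P\ge k$ is $O(m^2/k^3+m/k)$. Sum over dyadic ranges of $k$ between $m^{1/3}$ and $d$.
\end{proof}

\section{Roots of twisted Alexander polynomials}\label{sroots}

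Let $X$ be the blow-up of $\C\mathbb P^2$ at $\cP$. We write $C_P$ for the exceptional curves, $\widetilde H_i$ for the strict transforms, and $\ell$ for the pullback of the class of a line. The divisor $X\setminus M$ has simple normal crossings, and its components meet pairwise at most once.

\subsection{Discarding points of large multiplicity}

The following proof combines a connectedness argument going back to Nori \cite{No} with the kind of count used in \cite{XYZ}.

\begin{proof}[Proof of Theorem \ref{omit}]
If $d\le2m/3$, take $w_i=1$ and $\Omega=\Omega_6$. Otherwise take the weights of Lemma \ref{count}(b) and $\Omega=\Omega_3$. The effective divisor
\[
\sum_iw_i\widetilde H_i+\sum_{P\notin\Omega}w_PC_P\equiv w\ell-\sum_{P\in\Omega}w_PC_P
\]
has positive square. Hence so does one of its connected components $Z$. Let $N$ be a regular neighborhood of $Z$, let $N^*=N\cap M$, and let $\Gamma$ be the image of $\pi_1(N^*)$ in $G$.

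We claim that $\Gamma$ maps onto every finite quotient $Q$ of $G$. Let $X'\to X$ be an equivariant resolution of the corresponding branched cover. If the claim fails, the preimage of $N^*$ is disconnected, and hence so is that of $N$. The pullback of $Z$ is then a sum of at least two divisors with disjoint supports, permuted transitively by $Q$. They all have positive square, which contradicts the Hodge index theorem.

Let $U$ be a module over a finite field. A cocycle defines an affine action of $G$ on the finite set $U$. If the cocycle vanishes on $\Gamma$, then $\Gamma$ fixes $0$, so $G$ fixes $0$ and the cocycle is zero. Thus $Z^1(G,U)$ embeds in $Z^1(\pi_1(N^*),U)$. Applying this to coboundaries gives $U^G=U^\Gamma$. By Remark \ref{finite}, both statements hold over every field.

It remains to compute for $N^*$, which we do as in \cite[Section 4.1]{El}. Up to homotopy, $N^*$ is a compact connected $3$-manifold with non-empty boundary, glued along tori from products of a circle and a graph. Each $\widetilde H_i\subset Z$ gives a piece with circle $a_i$ and a graph of Euler characteristic $1-s_i$. Each $C_P\subset Z$ with $d_P\ge3$ gives a piece with circle $\beta_P$ and a graph of Euler characteristic $2-d_P$. The remaining pieces and the gluing tori are products of a meridian with a circle.

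A product with circle $\gamma$, where $\eps(\gamma)\neq0$, and with a graph of Euler characteristic $\chi$ has torsion Alexander modules. For it, $\Del1/\Del0=\deti(\gamma)^{-\chi}$. By the Mayer--Vietoris sequence, the Alexander modules of $N^*$ are torsion. The second one is also free, since $N^*$ is homotopy equivalent to a $2$-complex, and so it vanishes. Therefore
\[
\Del1(N^*)=\Del0(N^*)\prod_{\widetilde H_i\subset Z}\deti(a_i)^{s_i-1}\prod_{C_P\subset Z,\ d_P\ge3}\deti(\beta_P)^{d_P-2}.
\]
Lemma \ref{translate} now shows that $H_1^{\eps,\rho}(M)$ is torsion, that $\Del1(M)$ divides $\Del1(N^*)$, and that $\Del0(M)=\Del0(N^*)$.
\end{proof}

\subsection{The local system of cocycles}

Fix weights and a $G$-module $U$ of dimension $r$ over a finite field. Put $f_i=\dim U^{a_i}$ and $e_P=\dim U^{\beta_P}$. The group $G$ acts on $E=Z^1(G,U)$ by
\begin{equation}\label{action}
(gc)(\gamma)=g\,c(g^{-1}\gamma g)=c(\gamma)+(\gamma-1)c(g).
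\end{equation}
Let $K_\gamma=\{c\in E:c(\gamma)=0\}$, so that $gK_\gamma=K_{g\gamma g^{-1}}$. A meridian of $H_i$ is central in the fundamental group of the part of $M$ near $\widetilde H_i$. So $K_{a_i}$ defines a local subsystem of $E$ there. Let $I_P$ be the intersection of the $K_{\gamma_i}$ over the lines through $P$. It is a $G_P$-submodule, because the $\gamma_i$ generate a normal subgroup of $G_P$.

For a $G$-submodule $E'\subset E$, define
\[
n=\dim E',\qquad v_i=\dim E'/(E'\cap K_{a_i}),\qquad z_P=\dim E'/(E'\cap I_P),
\]
\[
v=\sum_iw_iv_i,\qquad v_P=\sum_{H_i\ni P}w_iv_i .
\]
For a subquotient $E''/E'$ we define these numbers by subtraction. Then $v_i$ and $z_P$ are the codimensions of the induced subspaces. The \emph{slope} of a non-zero subquotient is $\mu=v/(wn)\in[0,1]$. We call the subquotient \emph{stable} if all its proper non-zero submodules have larger slope.

\begin{prop}\label{stable}
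Every stable subquotient of $E$ satisfies the two equivalent inequalities
\begin{gather}
\sum_iw_i^2v_i+\sum_{P\in\cP}\Big(\frac{v_P^2}{z_P}-\sum_{H_i\ni P}w_i^2v_i\Big)\le\frac{v^2}n,\label{one}\\
w^2n\,\mu(1-\mu)\le\sum_{P\in\cP}v_P\Big(w_P-\frac{v_P}{z_P}\Big),\label{two}
\end{gather}
where $v_P/z_P=0$ if $z_P=0$. They remain true if, at any of the points $P$, we replace $I_P$ by another $G_P$-submodule contained in the $K_{\gamma_i}$ with $w_i>0$.
\end{prop}

\begin{proof}
Along $\widetilde H_i$, give weight $0$ to the subspace induced by $K_{a_i}$ and weight $-w_i$ to the quotient. Along $C_P$, give weight $0$ to the subspace induced by $I_P$ and weight $-v_P/z_P$ to the quotient. Along the line at infinity, use weight $0$. This filtered local system is $\ell$-stable.

The divisor on the right of Theorem \ref{BG} is $-\sum w_iv_i\widetilde H_i-\sum v_PC_P\equiv-v\ell$. On the left, $\widetilde H_i$ contributes $w_i^2v_i\widetilde H_i^2$, and $\widetilde H_i^2$ is $1$ minus the number of points of $\cP$ on the line. The curve $C_P$ contributes $-v_P^2/z_P$, and its crossings contribute $2v_P^2/z_P$. This proves \eqref{one}. To obtain \eqref{two}, subtract \eqref{one} from the identity
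\[
wv=\sum_iw_i^2v_i+\sum_P\Big(w_Pv_P-\sum_{H_i\ni P}w_i^2v_i\Big).\qedhere
\]
\end{proof}

For a constant complex local system, inequalities like \eqref{one} are the second moment estimates used in incidence geometry; see \cite{dBP,KL}. The local dependencies to which we apply them are the following.

\begin{lem}\label{local}
Let $E'\subset E$ be a $G$-submodule, and compute $n$, $v_i$, $z_P$ for $E'$.
\begin{enumerate}
\item[(a)] There is $r'\le r$ such that $r'-f_i\le v_i\le r'$ for all $i$. If $U$ is irreducible and $E'\ne0$, we can take $r'=r$.
\item[(b)] We have $n\le\sum_iv_i$ and $z_P\le\sum_{H_i\ni P}v_i$.
\item[(c)] If $P\in\cP^f$ lies on distinct lines $H_i$ and $H_{i'}$, then
\[
z_P\le v_i+f_i+(d_P-2)e_P,\qquad z_P\le\sum_{H_k\ni P}v_k-v_i+f_{i'} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $U'\subset U$ be the submodule of vectors whose coboundary lies in $E'$, and let $r'=\dim U'$. By \eqref{action}, the cocycles in $E'$ take values in $U'$. The space of their values at $a_i$ therefore lies between $(a_i-1)U'$ and $U'$.

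(b) The $a_i$ generate $G$, and $I_P$ is the intersection of the $K_{\gamma_i}$.

(c) Here $z_P$ is the dimension of the restriction of $E'$ to $G_P$. That group is generated by $\beta_P$ and any $d_P-1$ of the $\gamma_k$. Since $\beta_P$ is central, every cocycle satisfies
\begin{equation}\label{central}
(\gamma_k-1)c(\beta_P)=(\beta_P-1)c(\gamma_k).
\end{equation}
If $c(\gamma_i)=0$, then $c(\beta_P)\in U^{\gamma_i}$. If also $c(\beta_P)=0$, then all $c(\gamma_k)$ lie in $U^{\beta_P}$. This gives the first bound. If $c(\gamma_k)=0$ for all $k\ne i$, then $c|_{G_P}$ is determined by $c(\beta_P)\in U^{\gamma_{i'}}$. This gives the second.
\end{proof}

\subsection{Irreducible modules}

\begin{proof}[Proof of Theorem \ref{quad}]
By Remark \ref{finite} we may assume that the field is finite. Since $U^G=0$, we have $\dim E=r+h$. By Lemma \ref{local}(a), every non-zero submodule of $E$ has $v_i=r$ whenever $w_i>0$. So $E$ is stable, of slope $r/(r+h)$. If $w_P>0$, then \eqref{central} shows that $I_P$ consists of the cocycles vanishing on $G_P$, and hence $z_P=r+h_P$. Now divide \eqref{two} by $r$.
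\end{proof}

\begin{cor}
Let $U\ne0$ be a $G$-module over any field with $U^{a_i}=0$ for all $i$. Then $\dim H^1(G,U)<8\dim U$. In particular, $H_1^{\eps,\rho}(M)$ has fewer than $8\dim\V$ Jordan blocks at any $\lambda$ which is not a root of $\prod_i\deti(a_i)$.
\end{cor}

\begin{proof}
After extending scalars and passing to composition factors, we may assume that $U$ is absolutely irreducible. We have $h_P\le h$. By Lemma \ref{local}, $r+h_P\le(d_P-1)r$ for $P\in\cP^f$, and $r+h_P\le d_Pr$ at infinity.

If $d>2m/3$, Theorem \ref{quad} and Lemma \ref{count}(b) give $h=0$. Otherwise take $w_i=1$. By \eqref{one}, the Cauchy--Schwarz inequality and \eqref{langer},
\[
\frac{m^2r}{r+h}\ge m+\sum_{\cP^f}\frac{d_P}{d_P-1}\ge\sum_{\cP}\frac{d_P}{d_P-1}\ge\frac{(\sum d_P)^2}{m(m-1)}>\frac{m^2}9 .
\]
The last assertion follows from Lemma \ref{translate} with $N=1$.
\end{proof}

\subsection{The general case}

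\begin{proof}[Proof of Theorem \ref{main}]
Let $e$ be the sum of the $e_P$ over $P\in\cP^f$ with $3\le d_P\le6$. By Lemma \ref{translate} with $N\to\infty$, and by Remark \ref{finite}, it suffices to prove
\begin{equation}\label{goal}
\dim E-r\le x\sum_if_i+ye
\end{equation}
for every module $U$ over a finite field. We distinguish two cases.
\begin{itemize}
\item[(A)] If $d\le2m/3$, take $w_i=1$, $\Omega=\Omega_7$ and $e^*=e$.
\item[(B)] If $d>2m/3$, take the weights of Lemma \ref{count}(b), $\Omega=\Omega_3$ and $e^*=0$.
\end{itemize}
Put $f=\sum w_if_i$ and $\sigma=w^{-2}\sum_\Omega w_P^2$. In both cases $\sigma\le17/18$.

Choose submodules $0=E_0\subset\dots\subset E_l=E$ as follows. Among the non-zero submodules of $E/E_{j-1}$ of least slope, let $E_j/E_{j-1}$ be one of least dimension. These quotients are stable, and their slopes satisfy $\mu_1\le\dots\le\mu_l$. A superscript $(j)$ refers to $E_j/E_{j-1}$. Let $j_0$ be the number of indices with $\mu_j\le1/36$. Put $E'=E_{j_0}$, and let $r'$ be the number given by Lemma \ref{local}(a) for $E'$.

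\emph{Step 1: the dimension of $E/E'$.} We apply \eqref{two}, replacing $I_P$ by $0$ at the points of $\Omega$. In case (B) there may be double points outside $\Omega$ with $w_P=1$. There $G_P$ is abelian, so we can replace $I_P$ by the space $K_{\gamma_i}$ of the line of weight $1$, and the term of $P$ vanishes. Let $\cP'$ be the set of remaining points, all of which have $w_P=d_P$. Put
\[
R=\sum_{P\in\cP'}d_P(d_Pz_P-v_P).
\]
Since $0\le v_P\le d_Pz_P$, we obtain
\begin{equation}\label{piece}
w^2n^{(j)}\mu_j(1-\mu_j)\le\sum_{P\in\Omega}v_P^{(j)}\Big(w_P-\frac{v_P^{(j)}}{n^{(j)}}\Big)+R^{(j)} .
\end{equation}
On a line of weight $1$, the numbers $w_P\ge2$ add up to at most $2(w-1)$. So Lemma \ref{local}(c) gives
\begin{equation}\label{R}
R(E_j)\le144e^*+2wf\qquad\text{for all }j.
\end{equation}

The term of $P\in\Omega$ in \eqref{piece} is concave in $v_P^{(j)}$. Bounding it by its tangent at $w_P\mu_jn^{(j)}$ gives
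\begin{equation}\label{tangent}
(1-\sigma)w^2n^{(j)}\mu_j(1-\mu_j)\le(1-2\mu_j)\Lambda^{(j)}+R^{(j)},
\end{equation}
where
\[
\Lambda=\sum_{w_i=1}(k_i-\sigma w)v_i,\qquad k_i=\sum_{P\in\Omega,\ H_i\ni P}w_P .
\]
A point of $\Omega$ with $w_P=1$ lies at infinity, so $0\le k_i\le2w$. The coefficients $k_i-\sigma w$ add up to zero. Hence Lemma \ref{local}(a) gives $|\Lambda(E_j)|\le2wf$ for all $j$. The sequence $1-2\mu_j$ is monotone in $[-1,1]$, so summation by parts gives $\sum_j(1-2\mu_j)\Lambda^{(j)}\le6wf$. Summing \eqref{tangent} over $j$, we find
\[
\sum_jn^{(j)}\mu_j(1-\mu_j)\le18\Big(\frac{144e^*}{w^2}+\frac{8f}w\Big).
\]
Also $\sum_jn^{(j)}\mu_j=v(E)/w\le r$. Therefore
\begin{equation}\label{high}
\dim E/E'-r\le\sum_{j>j_0}n^{(j)}(1-\mu_j)\le648\Big(\frac{144e^*}{w^2}+\frac{8f}w\Big).
\end{equation}

\emph{Step 2: the dimension of $E'$ in case (B).} Summing \eqref{piece} over $j\le j_0$ and using \eqref{R}, we get
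\[
\tfrac{35}{36}\,w\,v(E')\le\sum_\Omega w_Pv_P(E')+R(E')\le\sigma w^2r'+2wf .
\]
Since $v(E')\ge wr'-f$, this gives $wr'\le108f$. By Lemma \ref{local},
\[
\dim E'\le mr'\le\frac{36m}{m-d}\,f\le\frac{54d}{m-d}\,f .
\]
Together with \eqref{high}, this proves \eqref{goal} in case (B).

\emph{Step 3: the dimension of $E'$ in case (A).} Now we use \eqref{one}, with the original $I_P$ at every point. Put $\delta_P=v_P-z_P$ and $\nu_j=m\mu_j=v^{(j)}/n^{(j)}$. Since $v_P^2/z_P-v_P\ge\delta_P$, summing \eqref{one} gives
\begin{equation}\label{low}
\sum_{P\in\cP}\delta_P(E_k)\le\sum_{j\le k}(\nu_j-1)v^{(j)}\qquad\text{for all }k.
\end{equation}
By Lemma \ref{local}, $\delta_P(E_k)\ge0$ for every $P$. Moreover $\delta_P(E_k)\ge v_i(E_k)-f_{i'}$ whenever distinct lines $H_i$, $H_{i'}$ meet at $P\in\cP^f$.

First take $k=j_0$, and choose one such pair of lines at each point of $\cP^f$. Each line contains at most $m-1$ of these points, so
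\[
(m+|\cP^f|)\,r'-mf\le v(E')+\sum_P\delta_P(E')\le\frac{m^2r'}{36}.
\]
As $m+|\cP^f|\ge|\cP|\ge m^2/12$, we conclude that
\begin{equation}\label{rprime}
v(E')\le mr'\le18f .
\end{equation}

Next let $k\le j_0$, and use all pairs of lines. With $J$ as in Lemma \ref{count}(c),
\[
(m-1)\big(v(E_k)-f\big)=\sum_{i\ne i'}\big(v_i(E_k)-f_{i'}\big)\le m^{2/3}\sum_P\delta_P(E_k)+Jr' .
\]
Put $\eta=m^{2/3}/(m-1)$. By \eqref{low},
\[
\sum_{j\le k}\big(1-\eta(\nu_j-1)\big)v^{(j)}\le f+\frac{Jr'}{m-1}.
\]
The coefficients on the left decrease with $j$. We choose $k$ to be the number of indices $j\le j_0$ for which they are positive.

By Lemma \ref{local}(b), $\nu_j\ge\nu_1\ge1$. For every $\nu\ge1$ we have
\[
1/\nu\le\max\{1-\eta(\nu-1),0\}+\eta .
\]
This is clear if $\nu\ge1/\eta$, and otherwise it follows from $(\nu-1)(1/\nu-\eta)\ge0$. Hence, using \eqref{rprime},
\[
\dim E'=\sum_{j\le j_0}\frac{v^{(j)}}{\nu_j}\le f+\frac{Jr'}{m-1}+\eta\,v(E')\le\Big(1+\frac{18J}{m(m-1)}+18\eta\Big)f .
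\]
By Lemma \ref{count}(c), the factor in parentheses is $1+O(m^{-1/3}+d/m)$. Adding \eqref{high} proves \eqref{goal}.
\end{proof}

\begin{rem}
Let $\cA$ be an essential hyperplane arrangement in an affine space of dimension at least three. Its section by a generic plane is essential and not central, and the two complements have the same fundamental group by the Lefschetz theorem. So Theorems \ref{main} and \ref{omit} apply to $\Del1$ in every dimension, with the strata of codimension two in place of the points of $\cP^f$. We make no claim about $\Del j$ for $j\ge2$.
\end{rem}

\section{Applications}\label{sapp}

In this section $\eps(a_i)=1$ for all $i$.

\subsection{Sharpness of the bounds}\label{sharp}

Here $\F=\C$. Projective arrangements are made affine by removing a generic line. For the values of $h$ quoted below, see \cite{PS}.

\begin{exm}
For $m$ lines in general position and trivial $\rho$, we have $\Del1(M)=(t-1)^{m-1}$. This forces $x\ge1-1/m$.

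Now take two families of parallel lines, with $d$ and $m-d\le d$ members, so that $G$ is a product of two free groups. Let $\rho$ be the character equal to $-1$ on the meridians of the first family and to $1$ on those of the second. By the K\"unneth formula, $(t-1)^{d-1}$ divides $\Del1(M)$. This forces $x\ge(d-1)/(m-d)$.
\end{exm}

\begin{exm}
For $k\ge7$, the arrangement $(x_0^k-x_1^k)(x_1^k-x_2^k)(x_2^k-x_0^k)=0$ has $m=3k$ lines, $k^2$ triple points and three points of multiplicity $k$. For trivial $\rho$, the primitive cube roots of unity are roots of $\Del1(M)$. This forces $y\ge9/m^2$.
\end{exm}

\begin{exm}
Let $U$ be the character sending every $a_i$ to $\lambda$, and let $w_i=1$. Since $h_P\le d_P-2$, equality holds in Theorem \ref{quad} in the following cases.
\begin{center}
\begin{tabular}{lcccc}
Arrangement & $m$ & Points with $d_P\ge3$ & Order of $\lambda$ & $h$\\ \hline
Braid & 6 & 4 triple & 3 & 1\\
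Dual Hesse & 9 & 12 triple & 3 & 2\\
Hesse & 12 & 9 quadruple & 4 & 2
\end{tabular}
\end{center}
The last row also shows that quadruple points are needed in Theorems \ref{main} and \ref{omit}.
\end{exm}

\subsection{Degrees, and torsion in Milnor fibers}

Since $\sum d_P\le m^2$, taking degrees in Theorem \ref{main} gives the following.

\begin{cor}\label{degree}
Over any field, $\deg\Del1(M)\le(xm+C)\dim\V$. The largest factor of $\Del1(M)$ that is prime to $\prod_i\deti(a_i)$ has degree at most $C\dim\V$.
\end{cor}

The first integral homology of the Milnor fiber of an arrangement can have torsion, as Yoshinaga showed in \cite{Yo}. Working over fields of positive characteristic lets us bound it.

\begin{cor}
Let $F$ be the Milnor fiber of an essential central arrangement of $m$ planes in $\C^3$, and let $d$ be the largest number of its planes containing a common line.
\begin{enumerate}
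\item[(a)] If the prime $p$ does not divide $m$, the $p$-primary torsion of $H_1(F,\Z)$ is generated by at most $C$ elements.
\item[(b)] The torsion subgroup of $H_1(F,\Z)$ is generated by $O\big(m^{2/3}+\frac{md}{m-d}\big)$ elements.
\end{enumerate}
\end{cor}

\begin{proof}
Let $M$ be the section of the complement by a generic affine plane, and let $\rho$ be trivial. Then $\ker\eps=\pi_1(F)$, so $H_1^{\eps,\rho}(M)=H_1(F,\F)$, with $t$ acting as the monodromy. The minimal number of generators of the $p$-primary torsion is $\dim H_1(F,\F_p)-b_1(F)$, and $b_1(F)\ge m-1$. Thus (b) follows from the first bound in Corollary \ref{degree}.

The monodromy has order dividing $m$. If $p\nmid m$, it is therefore semisimple over $\overline\F_p$. Its fixed part is the first homology of the projective complement, which has dimension $m-1$. By the second bound in Corollary \ref{degree}, the other eigenspaces have total dimension at most $C$. This proves (a).
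\end{proof}

\begin{thebibliography}{99}
\bibitem{dBP} M. de Borbon and D. Panov, \emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, arXiv:2601.15430.
\bibitem{CF} J. I. Cogolludo-Agust\'in and V. Florens, \emph{Twisted Alexander polynomials of plane algebraic curves}, J. Lond. Math. Soc. (2) 76 (2007), 105--121.
\bibitem{CDO} D. C. Cohen, A. Dimca and P. Orlik, \emph{Nonresonance conditions for arrangements}, Ann. Inst. Fourier 53 (2003), 1883--1896; numbering as in arXiv:math/0210409.
\bibitem{Co} C. Cornut, \emph{Filtrations and buildings}, Mem. Amer. Math. Soc. 266 (2020).
\bibitem{El} E. Elduque, \emph{Twisted Alexander modules of hyperplane arrangement complements}, arXiv:1710.06912.
\bibitem{GS} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992), 165--246.
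\bibitem{KS} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993), 561--659.
\bibitem{KL} M. E. Kroeker and B. Lund, \emph{Ordinary lines, point degrees, and matroid density}, arXiv:2610.21415.
\bibitem{La} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. (3) 86 (2003), 358--396.
\bibitem{MW} L. Maxim and K. Wong, \emph{Twisted Alexander invariants of complex hypersurface complements}, arXiv:1605.06961.
\bibitem{Mo} T. Mochizuki, \emph{Kobayashi--Hitchin correspondence for tame harmonic bundles II}, Geom. Topol. 13 (2009), 359--455; numbering as in arXiv:math/0602266.
\bibitem{No} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 305--344.
\bibitem{PS} S. Papadima and A. I. Suciu, \emph{The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy}, Proc. London Math. Soc. (3) 114 (2017), 961--1004.
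\bibitem{Sa} J. H. Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. 49 (1986), 125--134.
\bibitem{Siu} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. 112 (1980), 73--111.
\bibitem{To} C. D. T\'oth, \emph{The Szemer\'edi--Trotter theorem in the complex plane}, Combinatorica 35 (2015), 95--126.
\bibitem{XYZ} B. Xie, C. Yu and Z. Zheng, \emph{Monodromy eigenvalues of Milnor fibers for line arrangements}, arXiv:2609.06416.
\bibitem{Yo} M. Yoshinaga, \emph{Double coverings of arrangement complements and $2$-torsion in Milnor fiber homology}, Eur. J. Math. 6 (2020), 1097--1109.
\bibitem{Za} J. Zahl, \emph{A Szemer\'edi--Trotter type theorem in $\R^4$}, Discrete Comput. Geom. 54 (2015), 513--572.
\end{thebibliography}
\end{document}
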